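\documentclass[a4paper]{amsart}
\usepackage{a4wide,amssymb,amsthm,amsmath,enumitem,hyperref}

\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\F{\mathbb{F}}
\def\R{\mathbb{R}}
\def\D{\mathbb{D}}
\def\E{\mathbf{E}}
\def\Sym{\mathrm{S}}
\def\Ar{\mathcal{A}}
\def\M{\mathcal{M}}
\def\Ch{\mathrm{Ch}}
\def\Aut{\operatorname{Aut}}
\def\wt{\operatorname{wt}}
\def\diag{\operatorname{diag}}
\def\hq{/\!\!/}
\def\tW{\widetilde{W}}
\def\tY{\widetilde{Y}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\setlist[enumerate]{label=\alph*)}

\title{Optimal stable ranges for quasi-abelianized braid groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the homology of the quasi-abelianized braid groups of type $G(de,e,n)$.
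We prove that the integral homology in degree $r\geq1$ is stable exactly from
$n=2r$ on when $e$ is odd, and from $n=2r+1$ on when $e$ is even. The slope $2$
drops to $3/2$ when $2$ is inverted and to $5/4$ when $6$ is inverted, and these
values are optimal. We also find the exact rational range in all degrees other
than $2$ and $3$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $W$ be a finite complex reflection group, $B$ its braid group and
$P\subset B$ its pure braid group. The quotient $\Gamma=B/[P,P]$ is called the
quasi-abelianized braid group of $W$. It is an extension of $W$ by the free
abelian group on the reflecting hyperplanes. We write $\Gamma_n$ when $W$ is the
symmetric group $\Sym_n$, and $\Gamma(de,e,n)$ when $W=G(de,e,n)$.

These extensions go back to Tits \cite{TITS}. They are crystallographic groups
without $2$-torsion \cite{GGO,MARIN}, although they have many finite subgroups
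of odd order \cite{BECKMAR}. Their rational cohomology was determined by
Callegaro and Marin \cite{CM}, who gave a basis indexed by graphs. They proved in
\cite[\S3.5]{CM} that $H^r(\Gamma(de,e,n);\Q)$ is stable for $n\geq 2r+1$, and
for $n\geq 2r$ if $e=1$. We know of no later improvement of this range.

For the braid groups themselves stability is known \cite{ARNOLD,CM14,CALSALV}, and
the stable homology was recently computed in \cite{BCCS}, but these results do not
pass to the quotients. General theorems on extensions and on polynomial
coefficients \cite{SZYMIK,BETLEY,RWW} can be used to see that the integral
homology of $\Gamma_n$ is eventually stable. They do not tell where
stability begins.

In this paper we answer that question. Put
\[
R_2=\Z,\qquad R_{3/2}=\Z[1/2],\qquad R_{5/4}=\Z[1/6].
\]
Our main result (Theorem \ref{thm:main}) says that, for $c\in\{2,3/2,5/4\}$ and any
$R_c$-module $A$, the natural map
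\[
H_r(\Gamma(de,e,n);A)\longrightarrow H_r(\Gamma(de,e,n+1);A)
\]
is surjective for $n\geq cr$ and bijective for $n\geq cr+1$, or for $n\geq cr$ if
$e=1$. So the range of \cite{CM} holds over the integers, and the rational slope
goes down from $2$ to $5/4$. None of the three slopes can be lowered, whatever
$d$ and $e$ are. Over $\Z$ we obtain the exact bound in every degree $r\geq1$: it
is $2r$ for $e$ odd and $2r+1$ for $e$ even (Theorem \ref{thm:integral}). Over $\Q$
and for $r\neq2,3$ the exact bound is $\lceil 5r/4\rceil$, apart from an explicit
list of pairs $(e,r)$ for which it is larger by one (Theorem \ref{thm:rational}).
We also extend the description by graphs from $\Q$ to $\Z[1/2]$ for real
reflection groups, with an analogue for complex ones (Theorems \ref{thm:graphs} and
\ref{thm:graphsW}). We do not compute the torsion at the primes inverted there.

Several of our tools are borrowed. The graphs and their signs come from \cite{CM},
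and the transfer argument is Dold's \cite{DOLD}. Reading stable ranges off the
homology of extended powers \cite{CLM} is a method used systematically in
\cite{GKRW}, and inverting $2$ was already known to improve the range for
configuration spaces \cite{KM}. The mod $2$ classes that prove optimality are
modelled on those of \cite{GSS,GUERRA}. The main additional step is needed for
$e>1$, where the stabilization maps need not be injective. We show that the first
relative homology group outside the surjectivity range comes from the usual braid
group, and this controls their kernels.

Section \ref{sect:braid} treats the groups $\Gamma_n$. Section \ref{sect:general}
deals with an arbitrary reflection group and then with the series $G(de,e,n)$. The
main theorem is proved in Section \ref{sect:stab} and the exact bounds in Section
\ref{sect:exact}.

\section{Braid group case}\label{sect:braid}

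\subsection{General properties}

Throughout, $A$ is an abelian group with trivial action, and $b_1,\dots,b_n$ is the
standard basis of $\C^n$. We write $X\hq G$ for the Borel construction. The relative
homology of a map is the homology of its mapping cone. Stability statements
concern $n\geq1$.

\begin{definition}
For a hyperplane $H$ of a complex vector space $V$, let $\mathbb S_H$ be the circle
of real half-lines in $V/H$. A vector $v\notin H$ defines a point
$[v]\in\mathbb S_H$. For a finite set $\Ar$ of hyperplanes we put
$T(\Ar)=\prod_{H\in\Ar}\mathbb S_H$.
\end{definition}

A linear group preserving $\Ar$ acts on $T(\Ar)$. The circles are oriented by the
complex structure, so $H_q(T(\Ar);\Z)=\Lambda^q\Z\Ar$, where $\Z\Ar$ is the
permutation module. Let $\Ar_n$ be the set of hyperplanes $z_i=z_j$ of $\C^n$, and put
$T_n=T(\Ar_n)$ and $Y_n=T_n\hq\Sym_n$.

\begin{proposition}\label{prop:model}
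The space $Y_n$ is a classifying space for $\Gamma_n$.
\end{proposition}

\begin{proof}
Let $X$ be the complement of the hyperplanes. The map $X\to T_n$, $z\mapsto([z])_H$,
is equivariant, and it induces the abelianization $P\to\Z\Ar_n$ on fundamental groups
(see \cite{OT}). The action on $X$ is free, so $\pi_1(X\hq\Sym_n)$ is the braid group.
Now compare the homotopy sequences of the two fibrations over $B\Sym_n$.
\end{proof}

\begin{definition}\label{def:s}
The map $s:T_n\to T_{n+1}$ keeps the coordinates indexed by
$\Ar_n\subset\Ar_{n+1}$ and sets all other coordinates equal to $[b_{n+1}]$.
\end{definition}

This map is $\Sym_n$-equivariant and induces the inclusion on exterior algebras. It
gives a map $s:Y_n\to Y_{n+1}$, which corresponds to adding a far point,
$z\mapsto(z,1+\sum|z_i|)$. Indeed the vectors $(\tau z,1+\sum|z_i|)$,
$\tau\in[0,1]$, provide an equivariant homotopy in the new coordinates. So $s$ induces
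the natural morphism $\Gamma_n\to\Gamma_{n+1}$.

\begin{proposition}\label{prop:dold}
The map $s_*:H_r(Y_n;A)\to H_r(Y_{n+1};A)$ is split injective.
\end{proposition}

\begin{proof}
We follow \cite{DOLD}. Let $Y_0$ be a point. The $j$-element subsets of
$\{1,\dots,n\}$ define a finite covering $T_n\hq(\Sym_j\times\Sym_{n-j})$ of $Y_n$,
which maps to $Y_j$ by forgetting coordinates. Let
$\tau^n_j:H_r(Y_n;A)\to H_r(Y_j;A)$ be the transfer followed by this map. Then
$\tau^n_n=\mathrm{id}$, and we put $\tau^n_j=0$ unless $0\leq j\leq n$. The pullback
of the covering of $Y_{n+1}$ along $s$ has two parts, according to whether the subset
contains $n+1$. Hence
\[
\tau_j^{n+1}s_*=\tau^n_j+s_*\tau^n_{j-1}.
\]
Let $N_j$ be the cokernel of $s_*$ in $H_r(Y_j;A)$, with $N_0=H_r(Y_0;A)$, and let
$\Phi_n:H_r(Y_n;A)\to\bigoplus_{j\leq n}N_j$ be induced by the $\tau_j^n$. Then
$\Phi_{n+1}s_*=(\Phi_n,0)$, and the last component of $\Phi_{n+1}$ is the quotient
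map. By induction every $\Phi_n$ is bijective and $s_*$ is split injective.
\end{proof}

\subsection{Combinatorial description of $H_\bullet(\Gamma_n;\Z[1/2])$}

We regard a subset $\Delta\subset\Ar_n$ as a graph on the vertices $1,\dots,n$, with
$|\Delta|$ edges.

\begin{definition}
Let $\epsilon_\Delta$ be the sign of the action of $\Aut\Delta\subset\Sym_n$ on the
edges of $\Delta$. As in \cite{CM}, we call $\Delta$ \emph{invariant} if
$\epsilon_\Delta$ is trivial.
\end{definition}

The module $\Lambda^q\Z\Ar_n$ is the sum of the modules induced from the
$\epsilon_\Delta$, over the isomorphism classes of graphs with $n$ vertices and $q$
edges.

\begin{theorem}\label{thm:graphs}
For every $\Z[1/2]$-module $A$ we have
\[
H_r(\Gamma_n;A)\simeq\bigoplus_{q}H_{r-q}(\Sym_n;\Lambda^q\Z\Ar_n\otimes A)
\simeq\bigoplus_{\Delta}H_{r-|\Delta|}(\Aut\Delta;\epsilon_\Delta\otimes A),
\]
where $\Delta$ runs over the isomorphism classes of graphs with $n$ vertices.
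\end{theorem}

\begin{proof}
The arguments of the squares $(z_i-z_j)^2$ define a map $T_n\to(S^1)^{\Ar_n}$. It is
equivariant for the action that just permutes the factors of the target. It
multiplies $H_q$ by $2^q$, so it induces an isomorphism in equivariant homology with
coefficients in $A$. Give $S^1$ one cell of dimension $0$ and one of dimension $1$.
Then $\Sym_n$ permutes the product cells of $(S^1)^{\Ar_n}$, and the cellular chain
complex is $\Lambda^\bullet\Z\Ar_n$ with zero differential. Equivariant homology is the
homology of $\Sym_n$ with coefficients in this complex \cite[VII.7]{BROWN}. This gives
the first isomorphism, and Shapiro's lemma gives the second.
\end{proof}

\begin{remark}
For $A=\Q$ only the invariant graphs contribute, and we recover the additive
description of \cite[Theorem 1]{CM}. For $A=\Z$ the formula already fails for
$\Gamma_2=\Z$.
\end{remark}

The stable range will depend on the smallest invariant trees.

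\begin{lemma}\label{lem:trees}
The number of invariant trees with $v=1,2,3,4,5,6$ vertices is respectively
$1,1,0,0,1,2$. There are invariant trees with $7$ and with $8$ vertices.
\end{lemma}

\begin{proof}
The cases $v=1,2$ are clear. If two leaves have the same neighbour, exchanging them
is odd on the edges. The other trees with $3\leq v\leq6$ are the paths with $4$, $5$
and $6$ vertices and the tripod with legs of lengths $1,2,2$. Each has a single
nontrivial automorphism, which acts on the edges as a product of respectively
$1,2,2,2$ transpositions. The tripods with legs $1,2,3$ and $1,2,4$ have no nontrivial
automorphism.
\end{proof}

\subsection{Multiplicative structure}\label{sect:mult}

Let $k$ be a field of characteristic $p\geq0$. We assemble the $E^2$ terms of the
spectral sequences of the fibrations $Y_n\to B\Sym_n$ into one algebra.

\begin{definition}
We put $\E(n)_r=\bigoplus_{i+q=r}H_i(\Sym_n;\Lambda^qk\Ar_n)$ and
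$\E=\bigoplus_{n,r\geq0}\E(n)_r$, with the product given by disjoint union of graphs.
Elements of $\E(n)_r$ have \emph{weight} $n$ and \emph{degree} $r$. We denote by
$x\in\E(1)_0$ the class of a vertex and by $\lambda\in\E(2)_1$ the class of an edge.
\end{definition}

The map $\E(n)\to\E(n+1)$ induced by $s$ is multiplication by $x$.

For a non-negatively graded chain complex $K$ over $k$, with an additional grading by
weight, let $\D(K)=\bigoplus_{a\geq0}H_\bullet(\Sym_a;K^{\otimes a})$, where $\Sym_a$
acts with Koszul signs. Since $K$ is homotopy equivalent to its homology, this algebra
is computed by \cite[Theorem I.4.1]{CLM} applied to a wedge of spheres. We need the
following part of that computation.

\begin{proposition}[\cite{CLM}]\label{prop:clm}
Fix a homogeneous basis of $H_\bullet(K)$ and cycles representing it. Then $\D(K)$ is a
free graded-commutative algebra (a polynomial algebra if $p=2$) on a set of generators
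with the following properties.
\begin{enumerate}
\item It contains the basis, and is equal to it if $p=0$.
\item Every other generator is \emph{derived} from a basis element $u$ by a finite
sequence of operations. Each operation multiplies the weight by $p$. If $p=2$ it has the
form $y\mapsto Q^jy$ with $j>\deg y$, and raises the degree by $j$. If $p$ is odd it has
the form $y\mapsto\beta^\varepsilon Q^jy$ with $\varepsilon\in\{0,1\}$ and $2j>\deg y$,
and raises the degree by $2j(p-1)-\varepsilon$. The generators derived from $u$ lie in
the image of $\D(ku)\to\D(K)$.
\item One such operation applied to a basis element always gives a generator.
\end{enumerate}
\end{proposition}

For a connected graph $C$ with $v$ vertices, let $L_C$ be the line spanned by the
exterior product of its edges, placed in degree $|C|$ and weight $v$. Let
$\Ch(\Aut C;L_C)$ be the bar complex of $\Aut C$ with these coefficients.

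\begin{proposition}\label{prop:free}
We have $\E\simeq\D(K)$, where $K=\bigoplus_C\Ch(\Aut C;L_C)$ and $C$ runs over the
isomorphism classes of connected graphs.
\end{proposition}

\begin{proof}
A graph with $a_C$ components isomorphic to $C$, for each $C$, has automorphism group
$\prod_C\Aut C\wr\Sym_{a_C}$. This group acts on the product of the edges as it does on
$\bigotimes_CL_C^{\otimes a_C}$, with Koszul signs. We conclude by Shapiro's lemma, the
K\"unneth formula and the standard isomorphism
$H_\bullet(G\wr\Sym_a;L^{\otimes a})\simeq H_\bullet(\Sym_a;\Ch(G;L)^{\otimes a})$.
\end{proof}

If $C$ is a tree, we call \emph{tree class} the class in $H_0(\Aut C;L_C)$ of the product
of its edges. For $p\neq2$ it is nonzero exactly when $C$ is invariant. We take as basis
of $H_\bullet(K)$ a union of bases of the spaces $H_i(\Aut C;L_C)$ containing the nonzero
tree classes. In particular $x$ and $\lambda$ are generators. A \emph{monomial} is a
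nonzero product of generators.

From now on $c\in\{2,3/2,5/4\}$ and $k$ is an $R_c$-algebra. This means that $p=0$ or
$p/(p-1)\leq c$. In particular $p=2$ forces $c=2$.

\begin{definition}
The \emph{excess} of a homogeneous element $y$ is $h(y)=\wt y-c\deg y$.
\end{definition}

\begin{lemma}\label{lem:excess}
\leavevmode
\begin{enumerate}
\item A tree class with $v$ vertices has excess $c-(c-1)v$. All other basis elements have
negative excess.
\item If $y'$ is obtained from $y$ by one operation, then $h(y')\leq p\,h(y)-c$.
\item Every generator other than $x$ and $\lambda$ has excess at most $0$.
\item Every monomial not divisible by $x$ has excess at most $2-c$. If equality holds, all
its factors are tree classes or are derived from tree classes.
\end{enumerate}
\end{lemma}

\begin{proof}
a) A connected graph with $v$ vertices has at least $v-1$ edges, with equality only for
trees. So a basis element of weight $v$ has degree $v-1$ if it is a tree class, and degree
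at least $v$ otherwise.

b) The degree of $y'$ is at least $2\deg y+1$ if $p=2$, and at least $p\deg y+p-2$ if $p$
is odd. In both cases it is at least $p\deg y+1$.

c) Consider a nonzero tree class with $v\geq3$. If $c=2$ its excess is $2-v<0$. If $c<2$
then $p\neq2$, so $v\geq5$ by Lemma \ref{lem:trees}, and the excess is at most
$5-4c\leq0$. By a) and b) it remains to examine one operation applied to $x$ or to
$\lambda$. If $p=2$ then $h(x)=1$ and $h(\lambda)=0$, and b) suffices. Let $p$ be odd. An
operation on $x$ gives weight $p$ and degree at least $2p-3\geq p$. An operation on
$\lambda$ gives weight $2p$ and degree at least $2p-2$, hence excess at most
$2p-c(2p-2)\leq0$.

d) The excess is additive and $h(\lambda)=2-c$. This is zero if $c=2$. If $c<2$ then
$p\neq2$ and $\lambda^2=0$. The bound thus follows from c). If it is attained, no factor has
negative excess, and we conclude by a) and b).
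\end{proof}

\subsection{Stabilization}\label{sect:stabA}

Filter the chain complexes of $T_n$ and $T_{n+1}$ by their canonical truncations. This
filters the mapping cone of $s:Y_n\to Y_{n+1}$ and gives the relative spectral sequence,
which converges to $H_\bullet(Y_{n+1},Y_n;k)$. It is natural for commutative squares of
equivariant maps. Its $E^2$ term in total degree $r$, denoted by $\E(n+1,n)_r$, lies in an
exact sequence
\begin{equation}\label{eq:les}
\E(n)_r\xrightarrow{\ x\ }\E(n+1)_r\longrightarrow\E(n+1,n)_r\longrightarrow
\E(n)_{r-1}\xrightarrow{\ x\ }\E(n+1)_{r-1}.
\end{equation}

To detect unstable classes at the prime $2$ we use the following construction.

\begin{lemma}\label{lem:euler}
Let $G$ be a finite group acting on a real vector space $V$, and $F_0\subset V$ a subspace
of codimension $r$. Let $\gamma\in H^r(G;\F_2)$ be the transfer, from the stabilizer of
$F_0$, of the Stiefel--Whitney class $w_r(V/F_0)$. Let $\varphi:\Pi\to G$ be a group
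morphism.
\begin{enumerate}
\item If $V^\Pi$ is contained in no translate of $F_0$ under $G$, then $\varphi^*\gamma=0$.
\item If $V^\Pi=F_0$, then $\varphi^*\gamma=w_r(V/F_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the double coset formula, $\varphi^*\gamma$ is the sum of the transfers from $\Pi_F$ to
$\Pi$ of the classes $w_r(V/F)$. Here $F$ runs over representatives of the $\Pi$-orbits in
$G\cdot F_0$, and $\Pi_F$ is its stabilizer. If $V^\Pi\not\subset F$, then $V/F$ has a nonzero
$\Pi_F$-fixed vector, so its top Stiefel--Whitney class vanishes. Both claims follow.
\end{proof}

\begin{definition}\label{def:a}
The commuting Artin generators $\sigma_1,\sigma_3,\dots,\sigma_{2r-1}$ define a morphism
$\Z^r\to\Gamma_{2r}$. Let $a_r\in H_r(\Gamma_{2r};\Z)$ be the image of the fundamental class.
Let $F_0\subset V=\R^{2r}$ be the fixed space of $\Z^r$, given by $z_{2i-1}=z_{2i}$ for
$1\leq i\leq r$.
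\end{definition}

The space $V/F_0$ is a sum of $r$ lines, and the $i$-th generator of $\Z^r$ acts by $-1$ on the
$i$-th line only. So $w_r(V/F_0)$ is the product of the standard basis of $H^1(\Z^r;\F_2)$. By
Lemma \ref{lem:euler} b), for any finite group $G$ with $\Sym_{2r}\subset G\subset\mathrm{GL}(V)$
we have
\begin{equation}\label{eq:pairing}
\langle\gamma,a_r\rangle=1.
\end{equation}

\begin{theorem}\label{thm:typeA}
Let $A$ be an $R_c$-module. The map $s_*:H_r(\Gamma_n;A)\to H_r(\Gamma_{n+1};A)$ is bijective
for $n\geq cr$. For $r\geq1$ and $n=\lceil cr\rceil-1$ it is not surjective in the following
cases:
\begin{enumerate}
\item $c=2$ and $A=\Z$;
\item $c=3/2$, $A=\Z[1/2]$ and $r\equiv0$ or $1\pmod4$;
\item $c=5/4$, $A=\Q$ or $\Z[1/6]$, and $r\neq2,3$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $x$ is a polynomial generator, \eqref{eq:les} shows that $\E(n+1,n)_r$ has as basis the
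monomials of weight $n+1$ and degree $r$ that are not divisible by $x$. For $n\geq cr$ such a
monomial would have excess at least $1>2-c$. By Lemma \ref{lem:excess} we get
\begin{equation}\label{eq:vanishA}
\E(n+1,n)_r=0\qquad\text{for }n\geq cr.
\end{equation}
So $H_q(Y_{n+1},Y_n;\F_p)=0$ for $q\leq r$ and every prime $p$ not invertible in $R_c$. The
relative groups are finitely generated, so by universal coefficients they vanish for $q\leq r$
with coefficients in $R_c$, and then in $A$. Thus $s_*$ is surjective. It is injective by
Proposition \ref{prop:dold}.

a) Take $G=\Sym_{2r}$ in Lemma \ref{lem:euler}. The group $\Gamma_{2r-1}$ fixes $b_{2r}$, which
lies in no translate of $F_0$. Hence $\gamma$ vanishes on the image of $s_*$. By
\eqref{eq:pairing} this image does not contain $a_r$.

For b) and c), note that $\dim H_r(\Gamma_n;k)=\dim\E(n)_r$ when $p\neq2$, by Theorem
\ref{thm:graphs}. So a monomial of degree $r$ and weight $\lceil cr\rceil$ not divisible by $x$
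shows that $H_r(Y_{n+1},Y_n;k)\neq0$. As $n\geq c(r-1)$, this group is
$H_r(Y_{n+1},Y_n;R_c)\otimes k$. By Proposition \ref{prop:dold} the relative groups are the
cokernels of $s_*$. It is therefore enough to exhibit such monomials.

b) Let $k=\F_3$. The generator $\xi=\beta Q^1\lambda$ has degree $4$ and weight $6$. We take
$\xi^j$ if $r=4j$ and $\lambda\xi^j$ if $r=4j+1$.

c) Let $k=\Q$, and let $\theta_v$ be the class of an invariant tree with $v=5,6,7$ vertices. For
$r=4j,\ 4j+1,\ 4j+2,\ 4j+3$ we take respectively
\[
\theta_5^j,\qquad\lambda\theta_5^j,\qquad\lambda\theta_6\theta_5^{j-1},\qquad
\lambda\theta_7\theta_5^{j-1}.
\]
Their weights are $5j,\ 5j+2,\ 5j+3,\ 5j+4$, as required.
\end{proof}

\section{Generalized braid groups}\label{sect:general}

\subsection{General setting}

Let $W<\mathrm{GL}(V)$ be a complex reflection group with arrangement $\Ar$. It acts freely on the
complement of the hyperplanes, so the proof of Proposition \ref{prop:model} shows that
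$T(\Ar)\hq W$ is a classifying space for $\Gamma$. For $\Delta\subset\Ar$ let $W_\Delta$ be its
stabilizer and $\epsilon_\Delta$ the sign of the action of $W_\Delta$ on $\Delta$.

\begin{definition}
Let $f$ be the least positive integer such that $w^f$ acts trivially on $V/H$ for all $H\in\Ar$ and
all $w\in W$ with $wH=H$.
\end{definition}

This integer divides $2$ if $W$ is real, and divides $2de$ if $W=G(de,e,n)$. Beck \cite{BECK}
related it to the order of the class of the extension $\Gamma$ in $H^2(W;\Z\Ar)$.

\begin{theorem}\label{thm:graphsW}
For every $\Z[1/f]$-module $A$ we have
$H_r(\Gamma;A)\simeq\bigoplus_\Delta H_{r-|\Delta|}(W_\Delta;\epsilon_\Delta\otimes A)$, where
$\Delta$ runs over the $W$-orbits of subsets of $\Ar$.
\end{theorem}

\begin{proof}
If $\alpha_H$ is a linear form with kernel $H$, then $\alpha_H^f$ is fixed by the stabilizer of $H$.
So we can choose these forms in such a way that $W$ permutes their $f$-th powers. The arguments of
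these powers define an equivariant map $T(\Ar)\to(S^1)^\Ar$, which multiplies $H_q$ by $f^q$. We
conclude as for Theorem \ref{thm:graphs}.
\end{proof}

\subsection{Groups $G(de,e,n)$}

Fix $d,e\geq1$ and put $m=de$. Let $\tW_n=G(m,1,n)=\mu_m\wr\Sym_n$, and let
$\delta:\tW_n\to\mu_e$ send a matrix to the $d$-th power of the product of its nonzero entries. For
$n\geq1$ this morphism is surjective, with kernel $W_n=G(de,e,n)$. The arrangement $\Ar'_n$ of $W_n$
consists of the hyperplanes $z_i=\zeta z_j$, with $i<j$ and $\zeta\in\mu_m$, together with the
hyperplanes $z_i=0$ if $d>1$. It is stable under $\tW_n$.

\begin{definition}
We put $T'_n=T(\Ar'_n)$, $Y'_n=T'_n\hq W_n$ and $\tY_n=T'_n\hq\tW_n$. The $\tW_n$-equivariant map
$s:T'_n\to T'_{n+1}$ is given by the formula of Definition \ref{def:s}.
\end{definition}

Thus $Y'_n$ is a classifying space for $\Gamma(de,e,n)$, and as before $s$ induces the natural
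morphism $\Gamma(de,e,n)\to\Gamma(de,e,n+1)$. The map $Y'_n\to\tY_n$ is a regular covering with group
$\mu_e$, and $s$ commutes with the deck transformations.

\begin{proposition}\label{prop:maps}
\leavevmode
\begin{enumerate}
\item The map $s_*:H_r(\tY_n;A)\to H_r(\tY_{n+1};A)$ is split injective.
\item The group $\mu_e$ acts trivially on the image of $s_*:H_r(Y'_n;A)\to H_r(Y'_{n+1};A)$.
\item There is a map $\iota:T_n\to T'_n$, equivariant for $\Sym_n\subset W_n$, which induces the
inclusion $\Z\Ar_n\subset\Z\Ar'_n$. There is a map $\rho:T'_n\to T_n$, equivariant for
$\tW_n\to\Sym_n$. They satisfy $\rho\iota=\mathrm{id}$ and $\rho s=s\rho$, and $\iota s$ is
$\Sym_n$-equivariantly homotopic to $s\iota$.
\end{enumerate}
\end{proposition}

\begin{proof}
a) Repeat the proof of Proposition \ref{prop:dold} with the subgroups
$\tW_j\times\tW_{n-j}$ of $\tW_n$.

b) Every deck transformation of $Y'_{n+1}$ is induced by some $g=\diag(1,\dots,1,\zeta)$, and $g$
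centralizes $W_n$. The map $gs$ is defined like $s$, with $\zeta b_{n+1}$ in place of $b_{n+1}$. A
path from $1$ to $\zeta$ in $\C^\times$ gives a $W_n$-equivariant homotopy from $s$ to $gs$.

c) The map $\iota$ keeps the coordinates indexed by $\Ar_n$ and sets the others equal to
$[b_1+\dots+b_n]$. The maps $\iota s$ and $s\iota$ differ only on the hyperplanes involving $z_{n+1}$
that are not in $\Ar_{n+1}$. The $\Sym_n$-fixed path $(\tau,\dots,\tau,1)$, $\tau\in[0,1]$, avoids
these hyperplanes and gives the homotopy.

We define $\rho$ by taking, as argument of $z_i-z_j$, the sum over $\zeta\in\mu_m$ of the arguments of
the forms $z_i-\zeta z_j$, each evaluated on its own circle. The product of these forms is
$z_i^m-z_j^m$, so $\rho$ is equivariant. We have $\rho\iota=\mathrm{id}$ because
$\prod_{\zeta\neq1}(1-\zeta)=m>0$. We have $\rho s=s\rho$ because $z_i^m-z_{n+1}^m$ and
$z_i-z_{n+1}$ both take the value $-1$ at $b_{n+1}$.
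\end{proof}

The homotopy in c) makes the square formed by $\iota$ and $s$ strictly commutative once $T_{n+1}$ is
replaced by the mapping cylinder of $\Sym_{n+1}\times_{\Sym_n}T_n\to T_{n+1}$. So $\iota$ induces maps
of relative homology groups and of relative spectral sequences.

As in \cite{CM}, we regard subsets of $\Ar'_n$ as multigraphs. The hyperplane $z_i=\zeta z_j$ is an edge
labelled by $\zeta$, and $z_i=0$ is a loop, which we count as an edge. Isomorphisms and automorphisms of
multigraphs are taken in $\tW_n$.

\begin{definition}
For a character $\chi:\mu_e\to k^\times$, let $k_\chi$ be the line on which $\tW_n$ acts by
$\chi\circ\delta$. We put
\[
\E^\chi(n)_r=\bigoplus_{i+q=r}H_i(\tW_n;\Lambda^qk\Ar'_n\otimes k_\chi),\qquad
\E^\chi=\bigoplus_{n,r\geq0}\E^\chi(n)_r.
\]
\end{definition}

The space $\E^\chi(n)$ is the $E^2$ term of a spectral sequence converging to
$H_\bullet(\tY_n;k_\chi)$. Since $\delta$ is multiplicative under block sum, $\E^\chi$ is an algebra,
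and $\iota$ induces an algebra morphism $\E\to\E^\chi$. We use the same names for the tree classes,
including $x$ and $\lambda$, and for their images, which may be zero. The map induced by $s$ is again
multiplication by $x$, and we have relative terms $\E^\chi(n+1,n)_r$ satisfying \eqref{eq:les}.

\begin{proposition}\label{prop:twisted}
Let $\ell$ be the order of $\chi$.
\begin{enumerate}
\item We have $\E^\chi\simeq\D(K^\chi)$, where $K^\chi=\bigoplus_C\Ch(\Aut C;L_C\otimes k_\chi)$ and
$C$ runs over the isomorphism classes of connected multigraphs.
\item A multigraph $C$ with $v$ vertices contributes to $H_\bullet(K^\chi)$ only if $\ell$ divides $v$.
A nonzero tree class with $v$ vertices remains nonzero in $\E^\chi$ if and only if $\ell$ divides $v$.
In particular $x$ is a polynomial generator if $\chi=1$, and $x=0$ otherwise.
\item Lemma \ref{lem:excess} holds in $\E^\chi$. A monomial of excess $2-c$ not divisible by $x$ lies
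in the image of $\E$.
\end{enumerate}
\end{proposition}

\begin{proof}
The proof of Proposition \ref{prop:free} applies without change and gives a). It also shows that
$\E\to\E^\chi$ is induced by the chain map $K\to K^\chi$ that labels every edge by $1$.

The scalar matrices $\zeta\in\mu_m$ are central in $\Aut C$ and fix every edge. They act on
$L_C\otimes k_\chi$ by $\chi(\zeta^d)^v$. Central elements act trivially on homology, so the homology
vanishes unless $\ell$ divides $v$.

A connected multigraph with $v$ vertices has at least $v-1$ edges, with equality only for a labelled
tree. A suitable diagonal matrix turns all labels of a tree into $1$. A diagonal matrix preserving the
resulting multigraph $C$ is scalar, so $\Aut C$ is the product of $\mu_m$ and of the automorphism group
of the underlying tree. Hence $H_0(\Aut C;L_C\otimes k_\chi)$ is spanned by the image of the tree
class, and b) follows.

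We choose the basis of $H_\bullet(K^\chi)$ as before, representing the tree classes by cycles coming
from $K$. By the previous paragraph the proof of Lemma \ref{lem:excess} applies. The generators derived
from tree classes come from $\E$, by Proposition \ref{prop:clm} b). This proves c).
\end{proof}

\subsection{Stabilization}\label{sect:stab}

\begin{lemma}\label{lem:relative}
Let $k$ be a field which is an $R_c$-algebra, and let $\chi:\mu_e\to k^\times$ be a character.
\begin{enumerate}
\item If $n\geq cr$, then $H_r(\tY_{n+1},\tY_n;k_\chi)=0$.
\item If $n\geq cr+1$, then
$\iota_*:H_{r+1}(Y_{n+1},Y_n;k)\to H_{r+1}(\tY_{n+1},\tY_n;k_\chi)$ is surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
By Proposition \ref{prop:twisted}, a monomial of $\E^\chi$ of excess greater than $2-c$ is divisible by
$x$. If $\chi\neq1$ there is no such monomial. Recall that $2-c<1$.

a) We show that $\E^\chi(n+1,n)_r=0$. Monomials in $\E^\chi(n+1)_r$ have excess $n+1-cr\geq1$, so the
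first map of \eqref{eq:les} is surjective. The last map is injective: if $\chi=1$ this holds because $x$
is a polynomial generator, and if $\chi\neq1$ its source is zero, since $n-c(r-1)\geq c>1$.

b) Multiplication by $x$ is injective on $\E^\chi(n)_r$. Indeed, for $\chi\neq1$ this space is zero,
since $n-cr\geq1$. So $\E^\chi(n+1,n)_{r+1}$ is spanned by the images of the monomials of
$\E^\chi(n+1)_{r+1}$ not divisible by $x$. These have excess $n+1-c(r+1)\geq2-c$. Their excess is thus
exactly $2-c$, and they come from $\E$. Therefore
\[
\E(n+1,n)_{r+1}\longrightarrow\E^\chi(n+1,n)_{r+1}
\]
is surjective. By \eqref{eq:vanishA} and the proof of a), both relative spectral sequences vanish at
$E^2$ in total degrees at most $r$. So in both of them the $E^\infty$ term in total degree $r+1$ is a
quotient of the $E^2$ term. The map is then surjective on $E^\infty$ in this degree, and hence on
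$H_{r+1}$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $d,e\geq1$, let $c\in\{2,3/2,5/4\}$ and let $A$ be an $R_c$-module. The map
\[
s_*:H_r(\Gamma(de,e,n);A)\longrightarrow H_r(\Gamma(de,e,n+1);A)
\]
is surjective for $n\geq cr$ and bijective for $n\geq cr+1$. If $e=1$ it is split injective for all $n$,
and hence bijective for $n\geq cr$. For all $d$ and $e$, it fails to be surjective in the cases a), b), c)
of Theorem \ref{thm:typeA}.
\end{theorem}

\begin{proof}
Put $\mathcal R=R_c[\mu_e]$, and let $\M$ be the mapping cone of the map induced by $s:Y'_n\to Y'_{n+1}$
on singular chains with coefficients in $R_c$. It is a complex of free $\mathcal R$-modules with finitely
generated homology groups. Every residue field of $\mathcal R$ is a module of the form $k_\chi$, with $k$
an $R_c$-algebra, and $\M\otimes_{\mathcal R}k_\chi$ computes $H_\bullet(\tY_{n+1},\tY_n;k_\chi)$. We use
two standard facts.
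\begin{itemize}
\item If $H_q(\M)=0$ for all $q<j$, then
$H_j(\M\otimes_{\mathcal R}N)=H_j(\M)\otimes_{\mathcal R}N$ for every $\mathcal R$-module $N$.
\item A finitely generated $\mathcal R$-module is zero if its tensor product with every residue field is
zero (Nakayama's lemma).
\end{itemize}

Let $n\geq cr$. These facts and Lemma \ref{lem:relative} a) give $H_q(\M)=0$ for all $q\leq r$, by
induction on $q$. Hence $H_r(Y'_{n+1},Y'_n;A)=0$ and $s_*$ is surjective.

Let $n\geq cr+1$, and put $U=H_{r+1}(Y_{n+1},Y_n;R_c)$. The groups $H_q(Y_{n+1},Y_n;R_c)$ vanish for
$q\leq r$, so $U\otimes k=H_{r+1}(Y_{n+1},Y_n;k)$. Consider the $\mathcal R$-linear map
\[
\mathcal R\otimes_{R_c}U\longrightarrow H_{r+1}(\M)
\]
induced by $\iota$. Its tensor product with $k_\chi$ is the map of Lemma \ref{lem:relative} b). By
Nakayama's lemma it is surjective. Now $H_{r+1}(Y'_{n+1},Y'_n;A)=H_{r+1}(\M)\otimes_{R_c}A$, so this
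group is generated, as a $\mu_e$-module, by the image of $H_{r+1}(Y_{n+1},Y_n;A)$. The connecting
morphism
\[
\partial:H_{r+1}(Y'_{n+1},Y'_n;A)\longrightarrow H_r(Y'_n;A)
\]
is $\mu_e$-equivariant. It vanishes on that image, because the connecting morphism of $(Y_{n+1},Y_n)$ is
zero by Proposition \ref{prop:dold}. So $\partial=0$ and $s_*$ is injective.

If $e=1$ then $Y'_n=\tY_n$, and Proposition \ref{prop:maps} a) applies. Finally, $\rho_*$ is surjective
and commutes with $s_*$. So if $s_*$ is surjective for $\Gamma(de,e,n)$, it is surjective for $\Gamma_n$.
This proves the last claim.
\end{proof}

\begin{remark}
By universal coefficients, the restriction $H^r(\Gamma(de,e,n+1);A)\to H^r(\Gamma(de,e,n);A)$ is also
bijective for $n\geq cr+1$, and for $n\geq cr$ if $e=1$.
\end{remark}

\subsection{Exact bounds}\label{sect:exact}

\begin{definition}
Let $n_0(r;A)$ be the least positive integer such that
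$s_*:H_r(\Gamma(de,e,n);A)\to H_r(\Gamma(de,e,n+1);A)$ is bijective for all $n\geq n_0(r;A)$.
\end{definition}

\begin{theorem}\label{thm:integral}
For all $d,e,r\geq1$ we have $n_0(r;\Z)=2r$ if $e$ is odd, and $n_0(r;\Z)=2r+1$ if $e$ is even.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:main}, $s_*$ is not surjective for $n=2r-1$, is surjective for $n=2r$, and is
bijective for $n\geq2r+1$. We have to decide whether it is injective for $n=2r$.

\emph{Suppose that $e$ is even.} Raising the entries to the power $m/2$ gives a morphism
$\tW_{2r}\to G(2,1,2r)$ that maps $W_{2r}$ into $G=G(2,2,2r)$. Let $\gamma$ be the class of Lemma
\ref{lem:euler} for $G$ and $F_0$, pulled back to $\Gamma(de,e,2r)$. Put $a=\iota_*a_r$. Then
$\langle\gamma,a\rangle=1$ by \eqref{eq:pairing}.

Let $t\in\mu_e$ be the deck transformation induced by $\diag(\zeta,1,\dots,1)$, where $\zeta$ generates
$\mu_m$. This matrix maps to $\diag(-1,1,\dots,1)$. So $ta$ is the image of the fundamental class under a
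morphism $\Z^r\to\Gamma(de,e,2r)$ whose fixed space in $\R^{2r}$ is
\[
F_1=\{z_1=-z_2,\ z_3=z_4,\ \dots,\ z_{2r-1}=z_{2r}\}.
\]
The polynomial $z_1\cdots z_{2r}$ is $G$-invariant and non-negative on $F_0$, but it takes negative
values on $F_1$. So $F_1$ lies in no translate of $F_0$, and $\langle\gamma,ta\rangle=0$ by Lemma
\ref{lem:euler} a). Thus $ta\neq a$. On the other hand $s_*(ta)=t\,s_*a=s_*a$ by Proposition
\ref{prop:maps} b). So $s_*$ is not injective.

\emph{Suppose that $e$ is odd and $r\geq2$.} Then $2r\geq3r/2+1$, so $s_*$ is injective with coefficients
in $\Z[1/2]$. It remains to show that it is injective on $H=H_r(Y'_{2r};\Z_{(2)})$. Let
$\pi=\frac1e\sum_{t\in\mu_e}t$. Then $\pi H=H_r(\tY_{2r};\Z_{(2)})$, and $s_*$ is injective on this summand
by Proposition \ref{prop:maps} a). We claim that $(1-\pi)H=0$.

Take $k=\overline{\F}_2$ and $c=2$. A character $\chi\neq1$ has order at least $3$, so the nonzero tree
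classes of $\E^\chi$ have at least $3$ vertices. By parts a) and b) of Lemma \ref{lem:excess}, all
generators of $\E^\chi$ have negative excess. Hence $\E^\chi(2r)_r=0$, and
\[
(1-\pi)H_r(Y'_{2r};k)=\bigoplus_{\chi\neq1}H_r(\tY_{2r};k_\chi)=0.
\]
The space $(1-\pi)H\otimes k$ embeds in this one. As $H$ is finitely generated, the claim follows.

\emph{Suppose that $e$ is odd and $r=1$.} The group $H_1(\Gamma;\Z)=H_1(B;\Z)$ is free abelian on the
$W$-orbits of hyperplanes \cite[Theorem 2.17]{BMR}. Since $e$ is odd, $\mu_m$ is generated by $\mu_d$ and
the squares. So for $n=2$, as for $n=3$, the hyperplanes $z_i=\zeta z_j$ form a single orbit. The
coordinate hyperplanes, when present, form one more. Thus $s_*$ is a surjection between free abelian
groups of the same rank, and it is bijective.
\end{proof}

\begin{theorem}\label{thm:rational}
Let $d,e,r\geq1$ with $r\neq2,3$. We have $n_0(r;\Q)=\lceil5r/4\rceil+1$ in the following cases:
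\begin{enumerate}
\item $5$ divides $e$ and $4$ divides $r$;
\item $e$ is even and $r\in\{1,6,8,11\}$.
\end{enumerate}
In all other cases $n_0(r;\Q)=\lceil5r/4\rceil$.
\end{theorem}

\begin{proof}
Take $c=5/4$, $k=\C$ and $N=\lceil5r/4\rceil$. By Theorem \ref{thm:main} we only have to decide whether
$s_*$ is injective for $n=N$. The spectral sequences collapse, and
$H_r(Y'_N;\C)=\bigoplus_\chi\E^\chi(N)_r$. The map $s_*$ is multiplication by $x$, so its kernel is
$\bigoplus_{\chi\neq1}\E^\chi(N)_r$. For $\chi\neq1$ all monomials have excess at most $3/4$. So a
monomial of degree $r$ has weight $N$ if and only if its excess is non-negative. We now list these
monomials.

The generators of $\E^\chi$ are classes of connected multigraphs, whose number $v$ of vertices is a
multiple of the order $\ell$ of $\chi$. A tree has $4h=5-v$, and any other connected multigraph $C$ has
$4h=4v-5|C|\leq-v$. By Lemma \ref{lem:trees}, the only generators that can have non-negative excess are
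$\lambda$, with $v=2$ and $4h=3$, and $\theta_5$, with $v=5$ and $4h=0$.

If $\ell>2$ then $\lambda=0$, and the monomial must be a power of $\theta_5$. Such a monomial exists
exactly when $\ell=5$ and $4$ divides $r$. This is case a).

If $\ell=2$ then $\theta_5=0$. The monomial is the product of $\lambda$ and of other generators, with $v$
even, whose values of $4h$ add up to at least $-3$. The possible factors are the following.
\[
\begin{array}{l|c|c}
\text{generator}&4h&\text{degree}\\ \hline
\text{one of the two invariant trees with 6 vertices}&-1&5\\
\text{a multigraph with 2 vertices and 2 edges}&-2&2\\
\text{an invariant tree with 8 vertices}&-3&7
\end{array}
\]
Generators of odd degree have square zero. So the possible degrees are $1$, $1+5$, $1+5+5$, $1+7$, $1+2$
and $1+2+5$. We have excluded $r=3$, and the degrees $1,6,11,8$ are realized by products of tree classes,
by Lemma \ref{lem:trees} and Proposition \ref{prop:twisted} b). This is case b).
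\end{proof}

\begin{remark}
In Coxeter type $D_n$, where $d=1$ and $e=2$, the table in \cite[\S3.3]{CM} gives the Betti numbers $49$
and $53$ in degree $6$ for $n=7$ and $n=8$. The difference comes from the two monomials
$\lambda\theta_6$, counted once for each character of $\mu_2$. The two classes with $\chi\neq1$ die for
$n=9$, so the stable value is $51$.
\end{remark}

\end{document}
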